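\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Mix}{\mathrm{Mix}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\her}{\mathrm{her}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\sa}{\mathrm{sa}}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Averaging with boundedly many and finitely many unitaries]{Averaging to zero with boundedly many and with finitely many unitaries}
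\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a simple unital C*-algebra with a unique tracial state has the uniform Dixmier property if and only if its radius of comparison is finite. Boundedly many unitaries then suffice to average any finite dimensional space of trace zero elements. We also describe, in an arbitrary simple unital C*-algebra, the finite dimensional subspaces that a unitary mixing operator maps exactly to zero. We apply these results to the Jiang--Su stability of tensor products and to a version of the Haagerup--Zsid\'o theorem in which no closure is taken.
\end{abstract}

\maketitle

\section{Introduction}

Given a unital C*-algebra $A$, write $\Mix(A)$ for the convex hull of its inner automorphisms. The members of $\Mix(A)$ are called unitary mixing operators. We say that $T\in\Mix(A)$ has length at most $N$ if it can be written as
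\[
T=\sum_{j=1}^N t_j\Ad_{u_j},\qquad t_j\geq 0,\quad \sum_{j=1}^N t_j=1,
\]
with unitaries $u_j\in A$. Chand, Robert, and Sutradhar \cite{CRS} determined the subspaces of $A$ on which a net of such operators can tend pointwise to zero. Their proof passes through the Hahn--Banach theorem in the bidual. It gives no bound on the lengths, and it does not say whether zero is ever reached. We study these two questions for simple C*-algebras.

Following \cite{ART}, we say that $A$ has the uniform Dixmier property if for each $\epsilon>0$ there is $N$ such that every $a\in A$ is brought within $\epsilon\|a\|$ of the center by a mixing operator of length at most $N$. A simple C*-algebra with this property has at most one tracial state. Suppose that it has one, $\tau$. Let $\precsim$ denote Cuntz subequivalence of positive matrices over $A$, and let $d_\tau(a)=\lim_k\tau(a^{1/k})$, where $\tau$ is extended to matrices without normalization. The radius of comparison relative to $\tau$ is
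\[
\rc(A)=\inf\{r\geq 0: d_\tau(a)+r<d_\tau(b)\text{ implies }a\precsim b\}\in[0,\infty].
\]
Strict comparison by $\tau$ is the case $\rc(A)=0$. If $\rc(A)<\infty$, then comparing multiples of an element with multiples of the unit shows that $\tau$ is the only normalized 2-quasitrace, so $\rc(A)$ is the invariant introduced by Toms \cite{Toms}.

For $0<t<1$, let $K_A(t)\in\N\cup\{\infty\}$ be the least $K$ such that, for every $b\in A_+$ with $d_\tau(b)>t$, the unit is a sum of $K$ elements of the form $x^*bx$. Our first main result is the following.

\begin{theorem}\label{uniform}
Let $A$ be a simple, unital, infinite dimensional C*-algebra with a unique tracial state $\tau$. The following are equivalent:
\begin{enumerate}[(i)]
\item $A$ has the uniform Dixmier property.
\item For each $\epsilon>0$ there is $N$ such that, for every finite dimensional subspace $V\subseteq\ker\tau$, some $T\in\Mix(A)$ of length at most $N$ satisfies $\|Tv\|\leq\epsilon\|v\|$ for all $v\in V$.
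\item $\rc(A)<\infty$.
\end{enumerate}
Moreover, for all $0<t<1$,
\begin{equation}\label{twosided}
\rc(A)\leq tK_A(t)\leq \rc(A)+1+t.
\end{equation}
\end{theorem}

Archbold, Robert, and Tikuisis \cite{ART} proved that (iii) implies (i), and that (i) can fail. They also gave necessary and sufficient conditions for (i), and the equivalence of (i) with the finiteness of $K_A(t)$ should be regarded as a form of their result. Under strict comparison, (ii) follows from Robert's recent theorem that $A$ is selfless \cite{Rob26}. The main point of Theorem \ref{uniform} is that (i) implies (iii). Thus a bound on the number of unitaries needed to average one element of $A$ forces comparison, up to a bounded gap, in all matrix algebras over $A$. By \eqref{twosided}, the numbers $K_A(t)$ determine $\rc(A)$ up to an additive error of $1$.

The proof has the following consequence for tensor products. Here $\mathcal Z$ is the Jiang--Su algebra.

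\begin{corollary}\label{tensor}
Let $A$ be as in Theorem \ref{uniform}, and suppose that $A$ is separable, nuclear, and has the uniform Dixmier property. Then $A\otimes B$ has strict comparison for every simple, unital, infinite dimensional, nuclear C*-algebra $B$. If $B$ is also separable and has a unique tracial state, then $A\otimes B$ is $\mathcal Z$-stable.
\end{corollary}

No regularity is required of $B$. The assumption on its traces serves only to apply \cite{MS}, and the resolution of the Toms--Winter conjecture in the preprint \cite{OAI} would remove it. The uniform Dixmier property, on the other hand, cannot be dropped. In Example \ref{powers} we run Villadsen's construction \cite{Vil} with faster dimension growth, and obtain a simple AH algebra with a unique tracial state none of whose finite tensor powers is $\mathcal Z$-stable.

We turn to the second question. Let $[A,A]$ denote the linear span of the commutators of $A$, with no closure taken. Our second main result is an exact counterpart of \cite[Theorem 1]{CRS}.

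\begin{theorem}\label{exact}
Let $A$ be a simple unital C*-algebra, and let $V\subseteq A$ be a finite dimensional subspace. The following are equivalent:
\begin{enumerate}[(i)]
\item $V\subseteq[A,A]$, and no element of $V$ has a nonzero positive real part.
\item For each $v\in V$ there is $T\in\Mix(A)$ with $Tv=0$.
\item There is $T\in\Mix(A)$ with $Tv=0$ for all $v\in V$.
\end{enumerate}
\end{theorem}

If $A$ has a tracial state, the second condition in (i) follows from the first. In that case an element is a finite sum of commutators exactly when $0$ is a convex combination of its unitary conjugates. If $A$ has no tracial state, the first condition is automatic by Pop's theorem that $A=[A,A]$ \cite{Pop}.

Haagerup and Zsid\'o \cite{HZ} proved that in a simple unital C*-algebra with at most one tracial state, the closed convex hull of every unitary orbit contains a scalar. We can now say when the closure is superfluous.

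\begin{corollary}\label{noclosure}
Let $A$ be a simple unital C*-algebra. The convex hull of every unitary orbit in $A$ contains a scalar if and only if $A=\C1+[A,A]$. In this case, for every finite set $F\subseteq A$ there is $T\in\Mix(A)$ with $T(F)\subseteq\C1$.
\end{corollary}

For II$_1$ factors, such exact averaging is due to Wen, Fang, and Yao \cite{WFY}. Corollary \ref{noclosure} covers every simple unital C*-algebra without tracial states. By the commutator theorem of Ng and Robert \cite{NR}, it also covers the simple, unital, exact, pure C*-algebras with a unique tracial state. These include the UHF algebras, the irrational rotation algebras, and $\mathcal Z$.

We do not obtain an analogue of Theorem \ref{uniform} for arbitrary trace simplices. Nor do we decide whether its conditions hold for the reduced C*-algebra of every C*-simple group, which is a weak form of the open problem whether these algebras are selfless (see \cite{Oza}).

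\section{Preliminaries on comparison and commutators}

We write $a^{\oplus n}$ for the direct sum of $n$ copies of $a$, and $\her(b)$ for the hereditary subalgebra generated by $b$. The following standard facts about positive elements are used without comment (see \cite{Ror92}).
\begin{itemize}
\item $x^*ax\precsim a$, and $x^*x$ is Cuntz equivalent to $xx^*$.
\item If $a\in\her(b)$, then $a\precsim b$.
\item $a+b\precsim a\oplus b$, with equivalence if $ab=0$. A positive matrix is subequivalent to the direct sum of its diagonal entries.
\item $a\precsim b$ if and only if $(a-\epsilon)_+\precsim b$ for all $\epsilon>0$. In this case, for each $\epsilon>0$ there is $\delta>0$ with $(a-\epsilon)_+\precsim(b-\delta)_+$.
\item $1\precsim b^{\oplus K}$ if and only if $1=\sum_{l=1}^Kx_l^*bx_l$ for some $x_1,\ldots,x_K$.
\end{itemize}

Let $A$ be as in Theorem \ref{uniform}. Fix a free ultrafilter $\U$ on $\N$, and let $A_\U$ be the norm ultrapower of $A$. We keep the letter $\tau$ for the limit trace, and set
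\[
J=\{x\in A_\U:\tau(x^*x)=0\},\qquad M=A_\U/J.
\]
By Kaplansky's density theorem, $M$ is the tracial ultrapower of the II$_1$ factor $\pi_\tau(A)''$. So $M$ is a II$_1$ factor. Let $\pi\colon A_\U\to M$ be the quotient map. For a positive matrix $x$ over $M$, the number $d_\tau(x)$ is the trace of its support projection. If two positive matrices over $A$ satisfy $a\precsim b$ over $A_\U$, then $a\precsim b$ over $A$.

The idea of solving a problem in $M$ and absorbing the error, which lies in $J$, comes from Matui and Sato \cite{MS}. They absorb the error by strict comparison. The next lemma does so with only $K_A(t)<\infty$ available. What matters is that $K$ does not depend on $n$. The construction of orthogonal copies in its proof is in the spirit of \cite{HR}.

\begin{lemma}\label{absorb}
Let $A$ be as in Theorem \ref{uniform}, let $0<t<1$, and suppose that $K=K_A(t)$ is finite. Let $c\in(A_\U)_+$ satisfy $d_\tau(\pi(c))>t$.
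\begin{enumerate}[(a)]
\item There are $y_1,\ldots,y_K\in\overline{cA_\U}$ with $\sum_ly_l^*y_l=1$.
\item $e\precsim c^{\oplus K}$ for all $n$ and all $e\in M_n(J)_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $\eta>0$ and a continuous $f\colon[0,\infty)\to[0,1]$, vanishing on $[0,\eta]$, with $\tau(f(c))>t$. Let $(c_k)_k$ be a positive lift of $c$. For $\U$-most $k$ we have
\[
d_\tau((c_k-\eta)_+)\geq\tau(f(c_k))>t.
\]
For these $k$ there are $y_{l,k}\in(c_k-\eta)_+^{1/2}A$ with $\sum_{l=1}^Ky_{l,k}^*y_{l,k}=1$. They are contractions, so they define elements $y_l\in A_\U$. With $g(s)=\min(s/\eta,1)$ we have $g(c)y_l=y_l$. This proves (a).

(b) Since $e\precsim(\sum_ie_{ii})^{\oplus n}$, it suffices to show that $e^{\oplus n}\precsim c^{\oplus K}$ for $e\in J_+$. We use induction on $n$, for all $c$ at once. The case $n=0$ is trivial.

Take $y_l$ as in (a), and set $c_1=\sum_ly_ley_l^*\in J\cap\her(c)$. Then
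\[
e=\sum_le^{1/2}y_l^*y_le^{1/2}\precsim\bigoplus_ly_ley_l^*\precsim c_1^{\oplus K}.
\]
Let $\epsilon>0$, and choose $\delta>0$ with $(e-\epsilon)_+\precsim(c_1-\delta)_+^{\oplus K}$. Put
\[
h=\min(c_1/\delta,1)\in J\cap\her(c),\qquad c_2=(1-h)c(1-h).
\]
Then $c_2$ lies in $\her(c)$, is orthogonal to $(c_1-\delta)_+$, and satisfies $\pi(c_2)=\pi(c)$. By the induction hypothesis, $e^{\oplus(n-1)}\precsim c_2^{\oplus K}$. Hence
\[
(e-\epsilon)_+^{\oplus n}\precsim\big((c_1-\delta)_++c_2\big)^{\oplus K}\precsim c^{\oplus K}.
\]
As $\epsilon$ was arbitrary, the induction is complete.
\end{proof}

The remaining lemmas are used for Theorem \ref{exact}. For a unital C*-algebra $A$, set
\[
E=[A,A]\cap A_{\sa},\qquad S=\co\{v^*v-vv^*:v\in A,\ \|v\|\leq1\},
\]
where $\co$ is the convex hull, without closure. We have $[A,A]=E+iE$. The set $S$ is symmetric, and it spans $E$, since $2i[h,k]=[v^*,v]$ for selfadjoint $h,k$ and $v=h+ik$.

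We rely on Haagerup's theorem that every bounded derivation from a C*-algebra into its dual is inner \cite[Corollary 4.2]{Haa}.

\begin{lemma}\label{gauge}
There is $\kappa>0$ such that $\kappa S$ contains the closed unit ball of $E$.
\end{lemma}

\begin{proof}
Let $p$ be the Minkowski functional of $S$, a seminorm on $E$. Let $f$ be a real linear functional on $E$ with $|f|\leq p$, and extend it complex linearly to $[A,A]$. The identity
\[
[y^*,x]=\frac14\sum_{k=0}^3i^k\big[(x+i^ky)^*,\,x+i^ky\big]
\]
shows that $|f([x,y])|\leq4\|x\|\|y\|$. So $\partial(x)(y)=f([x,y])$ defines a map $\partial\colon A\to A^*$ of norm at most $4$. It is a derivation, because $[xx',y]=[x,x'y]+[x',yx]$.

By Haagerup's theorem, there is $\varphi\in A^*$ with $f([x,y])=\varphi([x,y])$ for all $x,y$. By the open mapping theorem, we may take $\|\varphi\|\leq\kappa_0$, where $\kappa_0$ depends only on $A$. Thus $|f(d)|\leq\kappa_0\|d\|$ for $d\in E$. The Hahn--Banach theorem gives $p(d)\leq\kappa_0\|d\|$, and any $\kappa>\kappa_0$ will do.
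\end{proof}

For the rest of this section, $A$ is simple and unital, and $a\in E$ has nonzero positive and negative parts. We write
\[
C=\{Ta:T\in\Mix(A)\}.
\]
This set is convex and invariant under inner automorphisms. It is contained in $E$, since $a-Ta\in[A,A]$.

\begin{lemma}[Cf. \cite{NRS}]\label{ball}
There is $\gamma>0$ such that every $y\in E$ with $\|y\|\leq\gamma$ lies in the norm closure of $C$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{NRS}, a selfadjoint element $y$ lies in $\overline C$ if
\[
\sigma((\pm y-t)_+)\leq\sigma((\pm a-t)_+)
\]
for both signs, all $t\in\R$, and all lower semicontinuous traces $\sigma\colon A_+\to[0,\infty]$. As $A$ is simple and unital, such a trace is either bounded or infinite on every nonzero element.

Choose $\gamma>0$ smaller than $\|a_+\|$ and $\|a_-\|$, and such that $\sigma(a_\pm)\geq3\gamma$ for all tracial states $\sigma$. This is possible since $a_+$ and $a_-$ are full. Let $y\in E$ with $\|y\|\leq\gamma$. By symmetry we need only treat the plus sign.

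If $t\geq\gamma$, then $(y-t)_+=0$. If $t<\gamma$, then $(a-t)_+\neq0$, which takes care of the infinite trace. Let $\sigma$ be a tracial state. For $|t|<\gamma$ we have
\[
\sigma((y-t)_+)\leq2\gamma\leq\sigma(a_+)-\gamma\leq\sigma((a-t)_+).
\]
For $t\leq-\gamma$ we have $\sigma((y-t)_+)=-t=\sigma(a-t)\leq\sigma((a-t)_+)$.
\end{proof}

The next lemma solves the averaging problem exactly, modulo any prescribed hereditary subalgebra. It uses Graves's theorem \cite{Gra}: if a $C^1$ map between real Banach spaces has surjective derivative at a point, then its range contains a neighborhood of the image of that point.

\begin{lemma}\label{modulo}
Let $D$ be a nonzero hereditary subalgebra of $A$, and let $\gamma$ be as in Lemma \ref{ball}.
\begin{enumerate}[(a)]
\item There are $x_0\in C$ and $\delta>0$ such that $x_0+w\in C+D$ for all $w\in A_{\sa}$ with $\|w\|<\delta$.
\item Every $y\in E$ with $\|y\|\leq\gamma/2$ lies in $C+D$.
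\end{enumerate}
\end{lemma}

\begin{proof}
(a) We first check, by an argument of Herstein's, that the unitary conjugates of $a$ generate a dense subalgebra of $A$. Choose $z$ with $[a,z]\neq0$. The identities
\[
x[a,z]=[xa,z]-[x,z]a,\qquad x[a,z]x'=x'x[a,z]+\big[x[a,z],x'\big]
\]
show that $[A,A]+[A,A]a$ contains the ideal generated by $[a,z]$, which is $A$. By Lemma \ref{ball}, the closed span of the conjugates of $a$ contains $[A,A]$. Density follows.

By simplicity, there are $x_1,\ldots,x_n\in DA$ with $\sum_kx_k^*x_k=1$. Choose unitary conjugates $a_1,\ldots,a_m$ of $a$, and elements $p_k$ of the algebra they generate, such that $\sum_k\|x_k^*-p_k\|<1/2$. Set
\[
L=\Big\{\sum_{j=1}^m[h_j,a_j]:h_j\in A\Big\}.
\]
The elements $p$ with $[A,p]\subseteq L$ form an algebra, since $[h,pp']=[hp,p']+[p'h,p]$. Hence $[A,p_k]\subseteq L$ for all $k$. For $w\in A$ we have
\[
w=\sum_kx_kwx_k^*+\sum_k[p_k,x_kw]+Rw,\qquad Rw=\sum_k[x_k^*-p_k,x_kw].
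\]
The first sum lies in $D$ and the second in $L$. Since $\|R\|<1$, the operator $\mathrm{id}-R$ is onto, and so $A=D+L$. Taking real parts, we see that every selfadjoint element has the form $d+\sum_ji[h_j,a_j]$ with $d\in D_{\sa}$ and $h_j\in A_{\sa}$. This says that the smooth map
\[
(A_{\sa})^m\to A_{\sa}/D_{\sa},\qquad(h_j)_j\mapsto\frac1m\sum_{j=1}^me^{ih_j}a_je^{-ih_j}+D_{\sa},
\]
has surjective derivative at $0$. Graves's theorem gives (a), with $x_0=\frac1m\sum_ja_j$.

(b) Choose $0<s<1$ so small that $y'=(y-sx_0)/(1-s)$ has norm at most $\gamma$. By Lemma \ref{ball}, there is $x\in C$ with $\|y'-x\|<s\delta$. Then $w=(1-s)(y'-x)/s$ has norm less than $\delta$, and
\[
y=(1-s)x+s(x_0+w)\in C+D.\qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{uniform} and Corollary \ref{tensor}}

\begin{proof}[Proof of \eqref{twosided}]
Suppose that $\rc(A)<\infty$, and let $K=\lceil(\rc(A)+1)/t\rceil$. If $d_\tau(b)>t$, then $d_\tau(b^{\oplus K})>1+\rc(A)$, and so $1\precsim b^{\oplus K}$. This proves the second inequality.

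For the first, suppose that $K=K_A(t)$ is finite. Let $a,b\in M_n(A)_+$ satisfy
\[
d_\tau(a)+Kt<d_\tau(b).
\]
We must show that $a\precsim b$, and we may do so in $M_n(A_\U)$.

Choose $\eta>0$ such that the spectral projection $q$ of $\pi(b)$ for $(\eta,\infty)$ has trace greater than $d_\tau(a)+Kt$. Choose $t'\in(t,1)$ with $d_\tau(a)+Kt'\leq\tau(q)$. In the II$_1$ factor $M_n(M)$ there are pairwise orthogonal projections $q_0,\ldots,q_K\leq q$ with
\[
\tau(q_0)=d_\tau(a),\qquad\tau(q_1)=\cdots=\tau(q_K)=t'.
\]
They belong to $\her(\pi(b))$, which is the image of $\her(b)\subseteq M_n(A_\U)$. Lift them to pairwise orthogonal positive elements $b_0,\ldots,b_K\in\her(b)$. Then $b_0\oplus\cdots\oplus b_K\precsim b$.

The support projection of $\pi(a)$ is equivalent to $q_0$, so $\pi(a)=v^*q_0v$ for some $v\in M_n(M)$. Let $x$ be a lift of $v$, and set $e=|a-x^*b_0x|\in M_n(J)_+$. Then $a\leq x^*b_0x+e$, whence $a\precsim b_0\oplus e$.

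Let $p\in M$ be a projection of trace $t'$. For $1\leq l\leq K$, choose a column $v_l$ over $M$ with $v_l^*q_lv_l=p$, and lift it to a column $x_l$ over $A_\U$. The element $c_l=x_l^*b_lx_l\in(A_\U)_+$ satisfies $c_l\precsim b_l$ and $\pi(c_l)=p$. Put
\[
c=(c_1c_2\cdots c_K)(c_1c_2\cdots c_K)^*.
\]
Then $\pi(c)=p$, and $c\precsim c_l\precsim b_l$ for each $l$. By Lemma \ref{absorb} (b), $e\precsim c^{\oplus K}$. Therefore
\[
a\precsim b_0\oplus e\precsim b_0\oplus c^{\oplus K}\precsim b_0\oplus b_1\oplus\cdots\oplus b_K\precsim b.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}, (ii) $\Rightarrow$ (i) $\Rightarrow$ (iii)]
To obtain (i) from (ii), take $V$ to be the span of $a-\tau(a)1$.

Assume (i), and let $N$ correspond to $\epsilon=1/8$. Let $b\in A_+$ with $d_\tau(b)>1/2$. There is a positive contraction $b'\in\her(b)$ with $\tau(b')>1/2$. Some $T$ of length at most $N$ brings $b'$ within $1/8$ of a scalar, and hence within $1/4$ of $\tau(b')1$. So $Tb'$ is invertible, and $1\precsim b^{\oplus N}$. Thus $K_A(1/2)\leq N$, and \eqref{twosided} gives $\rc(A)\leq N/2$.
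\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}, (iii) $\Rightarrow$ (ii)]
By \eqref{twosided}, $K=K_A(1/2)$ is finite. Fix $\epsilon>0$. We first average the elements of $J$, then average $V$ modulo $J$, and finally compose the two operators.

\emph{Averaging in $J$}. Let $h\in J$ be a positive contraction. Lemma \ref{absorb} (a), applied to $c=(\frac12-h)_+$, gives contractions $y_1,\ldots,y_K$ with $\sum_ly_l^*(1-h)y_l\geq\frac12$. Write $y_l=\frac12\sum_{j=1}^4w_{lj}$ with unitaries $w_{lj}$. Then
\[
y_l^*(1-h)y_l\leq\sum_{j=1}^4w_{lj}^*(1-h)w_{lj}.
\]
So the mean of the $4K$ conjugates $w_{lj}^*hw_{lj}$ has norm at most $1-\frac1{8K}$. This mean is again a positive element of $J$, and we can rescale it and repeat. We obtain $\Psi\in\Mix(A_\U)$ with $\|\Psi h\|\leq\epsilon$, of length at most a number $N_1$ that depends only on $K$ and $\epsilon$.

\emph{Averaging modulo $J$}. Let $V\subseteq\ker\tau$ be finite dimensional. We may assume that $V=V^*$. By Popa's theorem \cite{Popa}, there is a Haar unitary in $M$ that is free from the separable algebra generated by $\pi(V)$. It is an exponential, so it lifts to a unitary $u\in A_\U$. Choose $m$ with $3/\sqrt m\leq\epsilon$, and set $\Phi=\frac1m\sum_{j=1}^m\Ad_{u^j}$.

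If $v\in V$ is a selfadjoint contraction, the elements $z_j=\pi(u^jvu^{-j})$ are free and have trace zero. Voiculescu's inequality \cite{Voi} states that
\[
\Big\|\sum_jz_j\Big\|\leq\max_j\|z_j\|+2\Big(\sum_j\tau(z_j^2)\Big)^{1/2}.
\]
Hence $\|\pi(\Phi v)\|\leq\epsilon$.

\emph{Composition}. Let $F$ be a finite $\epsilon$-net in the selfadjoint part of the unit ball of $V$. For $v\in F$, the element $e_v=(|\Phi v|-\epsilon)_+$ is a positive contraction in $J$. Using an approximate unit of $J$, choose a positive contraction $h\in J$ with $\|e_v-h^{1/2}e_vh^{1/2}\|\leq\epsilon$ for all $v\in F$. Then
\[
\pm\Phi v\leq\epsilon+e_v\leq2\epsilon+h.
\]
With $\Psi$ chosen for this $h$, we get $\|\Psi\Phi v\|\leq3\epsilon$ for $v\in F$.

Represent the unitaries of $\Psi\Phi$ by sequences of unitaries in $A$, and pass to a suitable coordinate. This gives $T\in\Mix(A)$, of length at most $mN_1$, with $\|Tv\|\leq4\epsilon$ for $v\in F$. Then $\|Tv\|\leq10\epsilon\|v\|$ for all $v\in V$. The number $mN_1$ does not depend on $V$.
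\end{proof}

\begin{proof}[Proof of Corollary \ref{tensor}]
We prove strict comparison in the form of almost unperforation: if $a,b$ are positive matrices over $A\otimes B$ and $a^{\oplus(k+1)}\precsim b^{\oplus k}$, then $a\precsim b$. Replacing $B$ by a matrix algebra over $B$, we may assume that $a,b\in A\otimes B$. We may also assume that $b\neq0$.

By Connes's theorem, $\pi_\tau(A)''$ is the hyperfinite II$_1$ factor. So $\pi(A)'\cap M$ contains a unital copy of $M_{k+1}(\C)$. Let $p$ be a minimal projection of this copy. In $M\otimes B$, with $\sim$ denoting Cuntz equivalence, we have
\[
a\sim(ap)^{\oplus(k+1)}\precsim(bp)^{\oplus k}\sim b(1-p).
\]
The map $A'\cap A_\U\to\pi(A)'\cap M$ is surjective \cite[Theorem 3.3]{KR}. So $p$ and $1-p$ lift to orthogonal positive contractions $f_0,f_1\in A'\cap A_\U$.

Let $\epsilon>0$. As $B$ is nuclear, the kernel of $A_\U\otimes B\to M\otimes B$ is $J\otimes B$. Hence $(a-\epsilon)_+\precsim bf_1\oplus j$ for some positive $j\in J\otimes B$. There is a separable C*-subalgebra $J_0\subseteq J$ with $j\in J_0\otimes B$. If $e$ is strictly positive in $J_0$, then $j\precsim e\otimes1$.

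By Kirchberg's slice lemma \cite[Lemma 4.1.9]{Ror02}, there are nonzero $b_A\in A_+$ and $b_B\in B_+$ with $b_A\otimes b_B\precsim b$. Set $c=b_Af_0$. Then $c\otimes b_B\precsim bf_0$ and $\pi(c)\neq0$. Choose $0<t<d_\tau(\pi(c))$. The number $K=K_A(t)$ is finite by Theorem \ref{uniform}. By Glimm's lemma, there is a nonzero $b'\in B_+$ with $(b')^{\oplus K}\precsim b_B$. By simplicity, $1\precsim(b')^{\oplus L}$ for some $L$. Lemma \ref{absorb} (b) now gives
\[
e\otimes1\precsim e^{\oplus L}\otimes b'\precsim c^{\oplus K}\otimes b'\precsim c\otimes b_B\precsim bf_0.
\]
Thus $(a-\epsilon)_+\precsim bf_1\oplus bf_0\precsim b$ in $A_\U\otimes B$. As $B$ is nuclear, there is a canonical homomorphism $A_\U\otimes B\to(A\otimes B)_\U$. It follows that $a\precsim b$ in $A\otimes B$.

For the last assertion, note that $A\otimes B$ is then simple, separable, nuclear, and has a unique tracial state. For such algebras strict comparison implies $\mathcal Z$-stability \cite{MS}.
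\end{proof}

\begin{example}\label{powers}
There is a simple unital AH algebra $A$ with a unique tracial state such that $\rc(A^{\otimes k})=\infty$ for every $k\geq1$. No $A^{\otimes k}$ has the uniform Dixmier property, by Theorem \ref{uniform}. None is $\mathcal Z$-stable, by \cite{Ror04}.

Let $X_0$ be a point, and let $X_n=X_{n-1}\times\C P^{d_n}$ with $d_n=2^{n^2}$. Let $L_n$ be the hyperplane bundle of the last factor. We omit pullbacks from the notation. Choose points $x_n\in X_{n-1}$ such that, for each $j$, the projections to $X_j$ of the points $x_n$ with $n>j$ are dense. Let $F_0$ be the trivial line bundle, and set
\[
F_n=F_{n-1}\oplus(F_{n-1}|_{x_n}\otimes L_n),
\]
a bundle of rank $2^n$ over $X_n$. Let $A_n$ be the algebra of sections of $\mathrm{End}(F_n)$. Let $A$ be the inductive limit under the maps $f\mapsto f\oplus(f(x_n)\otimes1)$ from $A_{n-1}$ to $A_n$.

Every nonzero section is eventually mapped to one that vanishes nowhere, so $A$ is simple. Restricting two tracial states from $A_n$ to $A_{n-1}$ at least halves their distance, so $A$ has a unique tracial state. The same two properties pass to $A^{\otimes k}$.

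Fix $k$, let $n\geq k$, and put $K=2^{n(n-k)}$. Let $q\in A_n$ be the projection onto $F_{n-1}$, and set $b=1-q^{\otimes k}$. Its trace is $1-2^{-k}\geq1/2$. Say that a tensor product of hyperplane bundles over $X_m^k$ has level $j$ if $j$ is the largest index among its factors. At stage $n$, the range of $b$ is a sum of at most $2^{nk}$ such line bundles, all of level $n$. Passing from stage $j-1$ to stage $j$ keeps the old summands and adds at most $2^{jk}$ summands, all of level $j$.

At any stage $m\geq n$, the Euler class of $b^{\oplus K}$ is therefore a product of nonempty sums of hyperplane classes. Its expansion has nonnegative coefficients. Choose from each factor a class of the highest level. In the resulting monomial, a class of level $j\geq n$ occurs at most $K2^{jk}\leq d_j$ times, so the monomial is nonzero. Thus the range of $b^{\oplus K}$ has no nowhere vanishing section.

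The range of the unit has such a section, coming from $F_0$. So the unit is not subequivalent to $b^{\oplus K}$ at any stage, and hence not in $A^{\otimes k}$. Letting $n\to\infty$, we get $K_{A^{\otimes k}}(1/3)=\infty$. Now apply \eqref{twosided}.
\end{example}

\section{Proofs of Theorem \ref{exact} and Corollary \ref{noclosure}}

Both results will follow from a statement about a single selfadjoint element. Recall that $E=[A,A]\cap A_{\sa}$. We regard it as a normed space, which need not be complete.

\begin{theorem}\label{interior}
Let $A$ be a simple, unital, infinite dimensional C*-algebra. Let $a\in E$ have nonzero positive and negative parts. Then $C=\{Ta:T\in\Mix(A)\}$ contains a neighborhood of $0$ in $E$.
\end{theorem}

\begin{proof}
A convex set with nonempty interior in a normed space has the same interior as its closure. In view of Lemma \ref{ball}, it is enough to find one interior point of $C$ in $E$. We do this in four stages. Let $\gamma$ be as in Lemma \ref{ball}, and put $\lambda=\gamma/2$.

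\emph{Elements of $C$ that are scalar on two corners}. Since $A$ is not commutative, there is $z\in A$ with $z^2=0$ and $\|z\|=1$. Let $f(s)=\min(2s,1)$, and set
\[
y=\lambda\big(f(zz^*)-f(z^*z)\big).
\]
Then $\|y\|=\lambda$. Also $y\in E$, since $y=\lambda[z_1,z_1^*]$ for $z_1=zg(z^*z)$ and $g(s)=\min(2,1/s)^{1/2}$.

The algebra $\her((zz^*-\frac12)_+)$ is infinite dimensional, so it contains orthogonal nonzero hereditary subalgebras $D$ and $P$. Let $Q=\her((z^*z-\frac12)_+)$. The algebras $D,P,Q$ are pairwise orthogonal. The element $y$ acts by multiplication as $\lambda$ on $P$ and as $-\lambda$ on $Q$. By Lemma \ref{modulo} (b), there are
\[
x\in C\cap(y+D),\qquad x'\in C\cap(-y+D).
\]
Thus $x$ acts as $\lambda$ on $P$ and as $-\lambda$ on $Q$, and $x'$ does the opposite.

\emph{Rotations between the corners}. Let $v\in PAQ$ be a contraction. Then $v^2=0$, $xv=\lambda v$, and $vx=-\lambda v$. Put
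\[
k=v-v^*,\qquad r=(1+k^2)^{1/2}=(1-vv^*-v^*v)^{1/2}.
\]
The elements $u_\pm=r\pm k$ are unitaries. Since $x$ commutes with $vv^*$ and $v^*v$, we have
\[
rxr=x+\lambda(v^*v-vv^*),\qquad kxk=-\lambda(v^*v-vv^*).
\]
It follows that $C$ contains
\[
\tfrac12(u_+xu_+^*+u_-xu_-^*)=rxr-kxk=x+2\lambda(v^*v-vv^*).
\]
In the same way, $C$ contains $x'-2\lambda(v^*v-vv^*)$. Set $x_1=\frac12(x+x')$ and
\[
S_0=\co\{\pm(v^*v-vv^*):v\in PAQ,\ \|v\|\leq1\}.
\]
By convexity,
\begin{equation}\label{corner}
x_1+\lambda S_0\subseteq C.
\end{equation}

\emph{A ball in a hereditary subalgebra}. Choose a nonzero hereditary subalgebra $P'\subseteq P$ and a positive contraction $h\in P$ that acts as a unit on $P'$. By simplicity, there are finitely many $p_i'\in PA$ ($i\geq1$) and $q_l\in QA$ with
\[
\sum_i(p_i')^*p_i'=\sum_lq_l^*q_l=1.
\]
Set $p_0=h^{1/2}$ and $p_i=p_i'(1-h)^{1/2}$ for $i\geq1$. Then $\sum_{i\geq0}p_i^*p_i=1$, and the map $\Lambda(w)=\sum_{i\geq0}p_iwp_i^*$ is the identity on $P'$. Let $n$ be the number of pairs $(i,l)$.

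For a contraction $w\in A$, the elements $v_{il}=p_iwq_l^*$ are contractions in $PAQ$. Hence
\[
\Lambda(ww^*)-\sum_lq_lw^*wq_l^*=\sum_{i,l}(v_{il}v_{il}^*-v_{il}^*v_{il})\in nS_0.
\]
Subtracting this from the same formula for $|w|$, we get $\Lambda(w^*w-ww^*)\in2nS_0$. Thus $\Lambda(S)\subseteq2nS_0$. By Lemma \ref{gauge}, every $d\in E\cap P'$ with $\|d\|\leq1$ satisfies $d=\Lambda(d)\in2n\kappa S_0$. With $\beta=\lambda/(2n\kappa)$, we deduce from \eqref{corner} that
\begin{equation}\label{hereditaryball}
x_1+d\in C\quad\text{for all }d\in E\cap P'\text{ with }\|d\|\leq\beta.
\end{equation}

\emph{A ball in $E$}. Apply Lemma \ref{modulo} (a) to $P'$, and let $x_0$ and $\delta$ be as given there. Choose $0<s<1$ with $s(2\|a\|+\delta)\leq(1-s)\beta$.

Let $w\in E$ with $\|w\|<\delta$. Then $x_0+w+d\in C$ for some $d\in P'$. Since $C$ lies in $E$ and is bounded by $\|a\|$, we have $d\in E$ and $\|d\|\leq2\|a\|+\delta$. By \eqref{hereditaryball} and convexity,
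\[
(1-s)x_1+sx_0+sw=(1-s)\Big(x_1-\frac{s}{1-s}d\Big)+s(x_0+w+d)\in C.
\]
So $(1-s)x_1+sx_0$ is an interior point of $C$ in $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Clearly (iii) implies (ii). Assume (ii). If $Tv=0$, then $v=v-Tv\in[A,A]$ and $T(\operatorname{Re}v)=0$. A mixing operator does not annihilate a nonzero positive element, so (i) holds.

Assume (i). If $A=M_n(\C)$, then averaging over the finite group generated by the clock and shift matrices annihilates $[A,A]$. So assume that $A$ is infinite dimensional. The real parts of the elements of $V$ form a finite dimensional real subspace $W\subseteq E$ that contains no nonzero positive element. It suffices to annihilate a basis $a_1,\ldots,a_n$ of $W$.

\emph{$A$ has a tracial state}. This state is faithful, so every nonzero element of $E$ has nonzero positive and negative parts. By Theorem \ref{interior}, every element of $E$ is annihilated by a mixing operator. Mixing operators preserve $E$. We can therefore choose $T_1,\ldots,T_n$ in turn with $T_kT_{k-1}\cdots T_1a_k=0$. The operator $T_n\cdots T_1$ annihilates $W$.

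\emph{$A$ has no tracial state}. Here $E=A_{\sa}$ by \cite{Pop}. If $a$ is selfadjoint and not a scalar, then Theorem \ref{interior} applies to $a-\mu1$ for any $\mu$ strictly between the extreme points of the spectrum of $a$. So every selfadjoint element is mapped to a scalar by some mixing operator. By successive averaging, the same holds simultaneously for any finite set. Consider the convex sets
\begin{align*}
\Omega&=\{(\rho(a_1),\ldots,\rho(a_n)):\rho\text{ is a state of }A\},\\
\Omega_0&=\{\mu\in\R^n:\text{some }T\in\Mix(A)\text{ satisfies }Ta_k=\mu_k1\text{ for all }k\}.
\end{align*}
Clearly $\Omega_0\subseteq\Omega$. The origin is an interior point of $\Omega$, since otherwise a separating hyperplane would yield a nonzero positive element of $W$.

Let $\rho$ be a state and $\epsilon>0$. By \cite[Theorem 1]{CRS}, which in this case is due to Zsid\'o, there is $T\in\Mix(A)$ with $\|Ta_k-\rho(a_k)1\|<\epsilon$ for all $k$. A further mixing operator maps all the $Ta_k$ to scalars, and it preserves these inequalities. Thus $\Omega_0$ is dense in $\Omega$. A dense convex subset of a convex set in $\R^n$ contains its interior. Hence $0\in\Omega_0$.
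\end{proof}

\begin{remark}
Simplicity cannot be omitted from Theorem \ref{exact}. Let $a\in B(\ell^2)$ be a selfadjoint operator of finite rank, with eigenvalues of both signs and nonzero trace. Its span satisfies (i), and $a$ can be averaged arbitrarily close to zero. But $Ta$ has the same trace as $a$ for every mixing operator $T$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{noclosure}]
If $Ta$ is a scalar, then $a=Ta+(a-Ta)\in\C1+[A,A]$. Conversely, suppose that $A=\C1+[A,A]$, and let $F\subseteq A$ be finite. If $A$ has no tracial state, we saw in the last proof that the real and imaginary parts of the elements of $F$ can be mapped simultaneously to scalars. If $A$ has a tracial state $\tau$, then $a-\tau(a)1\in[A,A]$ for all $a\in A$. Apply Theorem \ref{exact} to the span of $\{a-\tau(a)1:a\in F\}$.
\end{proof}

\end{document}
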